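\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\ve}{\varepsilon}

\title{A short proof that stable $s$-minimal cones in $\mathbb{R}^3$ are flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that stable $s$-minimal cones in $\bR^3$ are half-spaces, a result due to Tsiamis for $s$ near zero and to Thompson for all $s\in(0,1)$. The argument covers every $s$ and rests on a pointwise inequality for closed curves in the sphere, obtained from one integration by parts. It needs no compactness and no bound on the length of the link.
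\end{abstract}

\maketitle

\section{Introduction}

The fractional perimeter of order $s\in(0,1)$ measures how a subset of $\bR^N$ interacts with its complement through the kernel $|X-Y|^{-N-s}$. Caffarelli, Roquejoffre, and Savin~\cite{CRS} showed that its minimizers blow up to cones, and that the size of their singular set is governed by the first dimension containing a non-flat minimizing cone. This note gives an elementary treatment of dimension three. Throughout, cones have their vertex at the origin, and the trivial cones $\varnothing$ and $\bR^N$ are excluded.

\begin{theorem}\label{thm:main}
Let $s\in(0,1)$. If a cone $E\subset\bR^3$ is $s$-minimal and stable, and $\partial E\setminus\{0\}$ is of class $C^2$, then $E$ is a half-space. The conclusion also holds if $E$ is any cone in $\bR^3$ that locally minimizes the $s$-perimeter.
\end{theorem}

Minimizing cones are flat in $\bR^2$ for all $s$, by Savin--Valdinoci~\cite{SV}, and in dimensions $N\le7$ for $s$ near $1$, by Caffarelli--Valdinoci~\cite{CV}. For stable cones and $s$ near $1$, flatness was proved in $\bR^3$ by Cabr\'e--Cinti--Serra~\cite{CCS}, in $\bR^4$ by Chan--Dipierro--Serra--Valdinoci~\cite{CDSV}, and for $3\le N\le 7$ by Dipierro--Serra--Tsiamis--Valdinoci~\cite{DSTV}. For $s$ near $0$, Caselli~\cite{Cas} classified stable cones in the plane, while D\'avila--del Pino--Wei~\cite{DPW} found non-flat stable cones in $\bR^7$.

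Tsiamis~\cite{Tsi} proved Theorem~\ref{thm:main} for sufficiently small $s$, using uniform perimeter estimates, a compactness theorem as $s\downarrow0$, a classification of the limit links, and a pinching theorem. Thompson~\cite{Tho} then gave a direct argument, valid for all $s\in(0,1)$, for cones that are smooth away from the origin. Our contribution is therefore the proof and not the statement. As in those works, the range of $s$ carries over to the standard consequences, which follow from~\cite{CRS,BFV,FV}.

\begin{corollary}
The following hold for every $s\in(0,1)$.
\begin{enumerate}[(i)]
\item Minimizers of the $s$-perimeter in $\bR^3$ have smooth boundary in the interior. In $\bR^N$ with $N\ge4$, their interior singular set has Hausdorff dimension at most $N-4$.
\item An entire graph in $\bR^4$ whose subgraph locally minimizes the $s$-perimeter is a hyperplane.
\end{enumerate}
\end{corollary}

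\subsection{Strategy of the proof}
Let $\Sigma=\partial E\cap\bS^2$ be the link, with arclength measure $\mu$, total length $L$, and outer normal $\nu$. For $x,y\in\Sigma$, we write
\[
r=\tfrac12|x-y|\in[0,1],\qquad \delta=1-\la\nu_x,\nu_y\rg\in[0,2],
\]
and we consider two measures of the oscillation of the normal,
\begin{equation}\label{eqn:g-D}
g(x):=\frac1L\int_\Sigma\delta\,d\mu_y,\qquad D(x):=\int_\Sigma\frac{\delta}{r^2}\,d\mu_y .
\end{equation}
Thus $g=1-\la\bar\nu,\nu\rg$, where $\bar\nu$ is the mean of $\nu$ over $\Sigma$. With the kernels $B_s,W_s$ defined in~\eqref{eqn:kernels}, the proof consists of the chain
\begin{equation}\label{eqn:chain}
\frac{2}{1+s}\int_\Sigma gD\,d\mu
\le\iint_{\Sigma\times\Sigma}g(x)\,B_s\,\delta
\le\iint_{\Sigma\times\Sigma}g(x)^2\,W_s
\le(1-s)(2-s)\int_\Sigma gD\,d\mu .
\end{equation}
The constant on the right is smaller than the one on the left, so $g$ vanishes and $\nu$ is constant.

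The middle inequality expresses stability and comes from earlier work. The reduction to the link and the test functions $1-\la a,\nu\rg$ are due to Tsiamis~\cite[Proposition 2.10 and Corollary 3.6]{Tsi}. The choice $a=\bar\nu$ appears in Thompson~\cite{Tho}, as does the plan of bounding $\int_\Sigma W_s\,d\mu_y$ by a main term plus a multiple of the nonlocal curvature~\cite[Proposition 4.1]{Tho}. His main term is a constant, namely the value for an equator. To absorb it, he combines a Poincar\'e inequality with the sharp bound $L\ge2\pi$, which he derives from the Caffarelli--Silvestre extension, the monotonicity formula, and a Crofton formula. The resulting constants are then compared in an appendix.

The simplification here is to make the main term \emph{proportional to $L$}. This factor cancels the $1/L$ in the definition of $g$, so the length of the link never has to be estimated. The last inequality in~\eqref{eqn:chain} then holds pointwise in $x$, with an elementary constant, for the boundary of an arbitrary $C^2$ spherical domain. This is Proposition~\ref{prop:pointwise}. Section~\ref{sec:prelim} proves the other two inequalities in full, so no result of~\cite{Tsi} or~\cite{Tho} is assumed.

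\subsection{Connections to other problems}
Proposition~\ref{prop:pointwise} can be read as a Simons-type inequality. The Jacobi operator maps $g$ to the nonlocal curvature, and this dominates the Hardy term created by a radial cutoff. In this sense, $g$ plays the part of $|A|$ in Simons' theorem~\cite{Sim}, and of the subsolutions used by Jerison--Savin~\cite{JS} for the one-phase problem. Our estimate relies on the link being a union of curves, and we make no claim in higher dimensions.

\section{Preliminaries}\label{sec:prelim}

Fix $s\in(0,1)$ and let $K(X,Y):=|X-Y|^{-3-s}$. The $s$-perimeter of $E\subset\bR^3$ in a bounded open set $U$ is the integral of $K$ over $(E\times E^c)\setminus(U^c\times U^c)$. We call $E$ \textbf{locally minimizing} if, for every such $U$, it minimizes this quantity among the sets that agree with $E$ outside $U$.

Let $E$ be the cone over an open set $\Omega\subset\bS^2$ with non-empty $C^2$ boundary $\Sigma$. Then $\Sigma$ is a finite union of disjoint closed curves. We write $M=\partial E\setminus\{0\}$ and denote its area measure by $\sigma$. The outer normal $\nu$ is $C^1$ and homogeneous of degree zero on $M$, and it is tangent to $\bS^2$ along $\Sigma$. In particular, $\delta=\frac12|\nu_x-\nu_y|^2\le C_\Sigma r^2$, so the function $D$ in~\eqref{eqn:g-D} is bounded.

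The cone $E$ is \textbf{$s$-minimal} if
\[
H_s(X):=\frac12\,\mathrm{PV}\int_{\bR^3}(\mathbf 1_{E^c}-\mathbf 1_E)(Y)\,K(X,Y)\,dY=0\qquad\text{for all }X\in M.
\]
Set $c^2(X):=\int_M(1-\la\nu_X,\nu_Y\rg)K\,d\sigma_Y$ and
\[
Q[\phi,\psi]:=\frac12\iint_{M\times M}(\phi_X-\phi_Y)(\psi_X-\psi_Y)\,K\,d\sigma_X\,d\sigma_Y-\int_Mc^2\phi\psi\,d\sigma .
\]
These integrals converge absolutely if $\phi,\psi$ are bounded and $C^1$ and one of them has compact support in $M$. Indeed, the integrands are $O(|X-Y|^{-1-s})$ near the diagonal, and $M$ has quadratic area growth. An $s$-minimal cone is \textbf{stable} if $Q[\phi,\phi]\ge0$ for all smooth $\phi$ with compact support in $M$. By approximation in $C^1$, the inequality then holds for all $\phi\in C^1_c(M)$.

For $0<r\le1$, we put $\kappa:=1-s$ and $P(\tau,r):=(\sinh^2\tau+r^2)^{-\frac{3+s}2}$, and define
\begin{equation}\label{eqn:kernels}
B_s(r):=\int_\bR\cosh(\kappa\tau)\,P(\tau,r)\,d\tau,\qquad
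W_s(r):=\int_\bR(\cosh(\kappa\tau)-1)\,P(\tau,r)\,d\tau .
\end{equation}
Up to the common factor $2^{2+s}$, these are the kernels of the same names in~\cite{Tsi}.

\begin{lemma}\label{lemma:kernels}
For $0<r\le1$, we have
\[
B_s(r)\ge\frac{2}{(1+s)\,r^2},\qquad W_s(r)\le(1-s)^2\Bigl(\frac{r^{-s}-1}{s}+\frac12\Bigr).
\]
\end{lemma}

\begin{proof}
With $v=\sinh\tau$, we have $B_s(r)=\int_\bR k(v)(v^2+r^2)^{-\frac{3+s}2}dv$, where $k(v)=\cosh(\kappa\tau)/\cosh\tau$ decreases in $|v|$. Replacing $v$ by $rv$ gives $B_s(r)\ge r^{-2-s}B_s(1)\ge r^{-2}B_s(1)$. The substitution $t=e^{2\tau}$ and the inequality $2^{1+s}\ge2+s$ give
\[
B_s(1)=\int_\bR\frac{e^{\kappa\tau}\,d\tau}{\cosh^{3+s}\tau}=2^{2+s}\int_0^\infty\frac{t\,dt}{(1+t)^{3+s}}=\frac{2^{2+s}}{(1+s)(2+s)}\ge\frac2{1+s}.
\]

Comparing power series shows that $W_s\le\kappa^2F$, where $F(r):=\int_\bR(\cosh\tau-1)P(\tau,r)\,d\tau$. We have
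\[
F(1)\le\int_\bR(\cosh^{-2}\tau-\cosh^{-3}\tau)\,d\tau=2-\frac\pi2<\frac12 .
\]
Using $\cosh\tau-1\le\frac12v^2$ and $d\tau\le dv$, and then integrating by parts, we find
\[
-F'(r)\le\frac r2\int_\bR\frac{(3+s)\,v^2\,dv}{(v^2+r^2)^{\frac{5+s}2}}
=\frac r2\int_\bR\frac{dv}{(v^2+r^2)^{\frac{3+s}2}}
\le\frac{r^{1-s}}2\int_\bR\frac{dv}{(v^2+r^2)^{\frac32}}=r^{-1-s}.
\]
Integration over $[r,1]$ gives the bound for $W_s$.
\end{proof}

The next lemma is the known fact that the components of $\nu$ are Jacobi fields; see~\cite{DPW} and~\cite[Theorem 1.3]{CC}. We include a proof that needs only $C^2$ regularity.

\begin{lemma}\label{lemma:jacobi}
Let $E$ be $s$-minimal, let $a\in\bR^3$, and set $f:=1-\la a,\nu\rg$. Then
\[
Q[f,\phi]=-\int_Mc^2\phi\,d\sigma\qquad\text{for every }\phi\in C^1_c(M).
\]
\end{lemma}

\begin{proof}
Let $K_\ve:=(|X-Y|^2+\ve^2)^{-\frac{3+s}2}\le K$, and define $H_\ve$ on $\bR^3$ by using $K_\ve$ in place of $K$ in the formula for $H_s$. This function is smooth, and the divergence theorem gives $\nabla H_\ve(X)=\int_MK_\ve\,\nu_Y\,d\sigma_Y$.

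For $X\in M$, let $\Pi_X:=\{Y:\la Y-X,\nu_X\rg<0\}$. By symmetry, $H_\ve(X)=\int(\mathbf 1_{\Pi_X}-\mathbf 1_E)K_\ve\,dY$. Near $X$, the set $E\triangle\Pi_X$ lies in $\{|\la Y-X,\nu_X\rg|\le C|Y-X|^2\}$, so $\int_{E\triangle\Pi_X}K\,dY$ is locally bounded in $X\in M$. Hence $H_\ve\to H_s=0$ on $M$, pointwise and locally boundedly. The tangent field $a^\top:=a-\la a,\nu\rg\nu$ is $C^1$, so
\[
\int_M\phi\,\la a^\top,\nabla H_\ve\rg\,d\sigma=-\int_MH_\ve\operatorname{div}_M(\phi\,a^\top)\,d\sigma\longrightarrow0\qquad\text{as }\ve\downarrow0 .
\]
Since $\la a^\top_X,\nu_Y\rg=(f_X-f_Y)+(1-f_X)(1-\la\nu_X,\nu_Y\rg)$, symmetrizing the first summand turns the left-hand side into
\[
\iint_{M\times M}\Bigl[\tfrac12(f_X-f_Y)(\phi_X-\phi_Y)+\phi_X(1-f_X)(1-\la\nu_X,\nu_Y\rg)\Bigr]K_\ve\,d\sigma_X\,d\sigma_Y .
\]
By dominated convergence, this tends to $Q[f,\phi]+\int_Mc^2\phi\,d\sigma$.
\end{proof}

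\subsection{The stability inequality on the link}
We now multiply $f$ by a radial function that nearly saturates Hardy's inequality. This device goes back to~\cite{Sim} and was brought to nonlocal cones in~\cite{CCS}. The following is a special case of~\cite[Proposition 2.10]{Tsi}, in a slightly weakened form. The cutoff computation is essentially that of~\cite[Theorem 2.1]{Tho}.

\begin{proposition}\label{prop:link}
Let $E$ be $s$-minimal and stable, and let $f=1-\la a,\nu\rg$ with $|a|\le1$. Then
\[
\iint_{\Sigma\times\Sigma}f(x)\,B_s(r)\,\delta\,d\mu_x\,d\mu_y\le\iint_{\Sigma\times\Sigma}f(x)^2\,W_s(r)\,d\mu_x\,d\mu_y .
\]
\end{proposition}

\begin{proof}
For $\eta\in C^1_c(M)$, we have
\[
(\eta_Xf_X-\eta_Yf_Y)^2=(f_X-f_Y)(\eta_X^2f_X-\eta_Y^2f_Y)+f_Xf_Y(\eta_X-\eta_Y)^2 .
\]
Therefore $0\le Q[\eta f,\eta f]=Q[f,\eta^2f]+\frac12\iint f_Xf_Y(\eta_X-\eta_Y)^2K$. Lemma~\ref{lemma:jacobi}, the bound $2f_Xf_Y\le f_X^2+f_Y^2$, and symmetry yield
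\begin{equation}\label{eqn:caccioppoli}
\iint_{M\times M}f_X\,\eta_X^2\,(1-\la\nu_X,\nu_Y\rg)\,K\,d\sigma_X\,d\sigma_Y\le\frac12\iint_{M\times M}f_X^2\,(\eta_X-\eta_Y)^2\,K\,d\sigma_X\,d\sigma_Y .
\end{equation}
Both integrands are non-negative, so we may integrate in any order.

Write $X=e^{2u}x$ and $Y=e^{2(u+\tau)}y$, with $u,\tau\in\bR$ and $x,y\in\Sigma$. Then $d\sigma_X=2e^{4u}\,du\,d\mu_x$ and $|X-Y|^2=4e^{2(2u+\tau)}(\sinh^2\tau+r^2)$, so
\[
K\,d\sigma_X\,d\sigma_Y=2^{-1-s}\,e^{\kappa(2u+\tau)}\,P(\tau,r)\,du\,d\tau\,d\mu_x\,d\mu_y .
\]
We choose $\eta(e^{2u}x)=e^{-\kappa u}\zeta(u)$, where $\zeta\in C_c^\infty(\bR)$ and $\|\zeta\|_{L^2}=1$, and cancel the factor $2^{-1-s}$ in~\eqref{eqn:caccioppoli}. Since $P$ is even in $\tau$, the left-hand side becomes $\iint f(x)B_s\,\delta$. On the right-hand side, the integral in $u$ is
\begin{align*}
\frac12\int_\bR\bigl(e^{\kappa\tau/2}\zeta(u)-e^{-\kappa\tau/2}\zeta(u+\tau)\bigr)^2du
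&=\cosh(\kappa\tau)-1+\tfrac12\|\zeta(\cdot+\tau)-\zeta\|_{L^2}^2\\
&\le(\cosh(\kappa\tau)-1)\bigl(1+\kappa^{-2}\|\zeta'\|_{L^2}^2\bigr),
\end{align*}
because $\|\zeta(\cdot+\tau)-\zeta\|_{L^2}\le|\tau|\,\|\zeta'\|_{L^2}$ and $\frac12\kappa^2\tau^2\le\cosh(\kappa\tau)-1$. The right-hand side is thus at most $(1+\kappa^{-2}\|\zeta'\|_{L^2}^2)\iint f(x)^2W_s$. To conclude, replace $\zeta$ by $R^{-1/2}\zeta(\cdot/R)$ and let $R\to\infty$.
\end{proof}

\section{Classification of stable links}\label{sec:classification}

In the next two results, $\Sigma$ is the non-empty boundary of any $C^2$ open subset of $\bS^2$, with no assumption of minimality or stability. We orient $\Sigma$ by the unit tangent field $T_y:=y\times\nu_y$. We fix $x\in\Sigma$, take all integrals with respect to $d\mu_y$, and set
\[
\theta:=1-\la T_x,T_y\rg\ge0 .
\]
Part~(iii) below is a variant of the first variation computation behind classical monotonicity formulas.

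\begin{lemma}\label{lemma:curves}
The function $\theta$ has the following properties:
\[
\textup{(i)}\ \ \theta\le\delta+2r^2,\qquad
\textup{(ii)}\ \int_\Sigma\theta=L,\qquad
\textup{(iii)}\ \int_\Sigma r^{-s}\le\frac{2-s}{2(1-s)}\int_\Sigma r^{-s}\theta .
\]
\end{lemma}

\begin{proof}
(i) The frames $(x,\nu_x,T_x)$ and $(-y,-\nu_y,T_y)$ are orthonormal and positively oriented, so a rotation of $\bR^3$ carries the first to the second. Every rotation has trace at least $-1$, hence
\[
-\la x,y\rg-\la\nu_x,\nu_y\rg+\la T_x,T_y\rg\ge-1 .
\]
This is the claim, since $1-\la x,y\rg=2r^2$.

(ii) The components of $\Sigma$ are closed curves, so $\int_\Sigma T_y=0$.

(iii) Let $\psi(y):=r^{-s}\la T_x,y-x\rg$ with $\psi(x):=0$. This function is continuous on $\Sigma$ and $C^1$ away from $x$. With $\omega:=\frac{y-x}{|y-x|}$, its derivative with respect to arclength is
\[
\psi'=r^{-s}\bigl(\la T_x,T_y\rg-s\,\la T_x,\omega\rg\la T_y,\omega\rg\bigr).
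\]
As $s<1$, the derivative is integrable, and therefore $\int_\Sigma\psi'=0$. Moreover,
\[
\la T_x,\omega\rg\la T_y,\omega\rg\le\tfrac14\la T_x+T_y,\omega\rg^2\le\tfrac14|T_x+T_y|^2=1-\tfrac12\theta .
\]
Thus $\psi'\ge r^{-s}\bigl(1-s-\frac{2-s}2\,\theta\bigr)$, and integration gives the claim.
\end{proof}

\begin{proposition}\label{prop:pointwise}
For every $x\in\Sigma$, the functions defined in~\eqref{eqn:g-D} satisfy
\[
g(x)\int_\Sigma W_s(r)\le(1-s)(2-s)\,D(x).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:kernels} and parts (ii) and (iii) of Lemma~\ref{lemma:curves},
\[
\int_\Sigma W_s\le\frac{(1-s)^2}{s}\int_\Sigma\Bigl(r^{-s}-\frac{2-s}2\Bigr)
\le\frac{(1-s)(2-s)}{2s}\int_\Sigma\bigl(r^{-s}-(1-s)\bigr)\,\theta .
\]
Bernoulli's inequality gives $r^{-s}-(1-s)\le s/r$, and we also have $\frac1r\le1+\frac1{4r^2}$. Using parts (i) and (ii) of Lemma~\ref{lemma:curves}, we obtain
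\[
\int_\Sigma W_s\le\frac{(1-s)(2-s)}2\int_\Sigma\Bigl(\theta+\frac{\theta}{4r^2}\Bigr)
\le\frac{(1-s)(2-s)}2\Bigl(\frac32L+\frac14D(x)\Bigr).
\]
Finally, $0\le\delta\le2$ and $r\le1$ imply that
\begin{equation}\label{eqn:gL}
0\le g(x)\le2,\qquad L\,g(x)=\int_\Sigma\delta\le D(x).
\end{equation}
Hence $g(x)\bigl(\frac32L+\frac14D(x)\bigr)\le\frac32D(x)+\frac12D(x)=2D(x)$, which proves the assertion.
\end{proof}

Minimizers are reduced to the stable case in the usual way, as in~\cite{Tsi}.

\begin{lemma}\label{lemma:minimizers}
A locally minimizing cone $E\subset\bR^3$ has smooth boundary away from the origin, and it is $s$-minimal and stable.
\end{lemma}

\begin{proof}
The boundary of a local minimizer in $\bR^N$ is a $C^{1,\alpha}$ hypersurface outside a closed singular set of Hausdorff dimension at most $N-3$. This is the regularity theory of~\cite{CRS} combined with the planar theorem of~\cite{SV}. The regular part is $C^\infty$ by~\cite{BFV}. For a cone in $\bR^3$, the singular set is dilation invariant and has dimension zero, so it is contained in $\{0\}$.

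The equation $H_s=0$ holds on the regular part by~\cite[Theorem 5.1]{CRS}. For a variation with normal speed $\phi\in C_c^\infty(M)$, the second variation of the $s$-perimeter is then a positive multiple of $Q[\phi,\phi]$; see~\cite[Theorem 6.1]{FFMMM},~\cite{DPW}, and, for cones,~\cite{CCS}. It is non-negative because $E$ is minimizing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:minimizers}, it suffices to treat a stable $s$-minimal cone with $C^2$ link. We have $g=1-\la\bar\nu,\nu\rg$ with $|\bar\nu|\le1$, so Proposition~\ref{prop:link} applies to $f=g$ and gives the middle inequality of~\eqref{eqn:chain}. The first inequality follows from Lemma~\ref{lemma:kernels}. The last follows from Proposition~\ref{prop:pointwise}, multiplied by $g(x)\ge0$ and integrated in $x$. Consequently,
\[
2\int_\Sigma gD\,d\mu\le(1-s^2)(2-s)\int_\Sigma gD\,d\mu .
\]
The integral is finite and $(1-s^2)(2-s)<2$, so the integral vanishes. By~\eqref{eqn:gL}, we have $gD\ge Lg^2$, and hence $g\equiv0$. This means that $\nu\equiv\bar\nu$ on $\Sigma$. Since $\la x,\nu_x\rg=0$, the link is a union of closed curves contained in the great circle $\bS^2\cap\bar\nu^\perp$. It therefore equals this circle, and $E$ is a half-space.
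\end{proof}

\begin{thebibliography}{FFMMM15}

\bibitem[BFV14]{BFV} B.~Barrios, A.~Figalli, and E.~Valdinoci, \emph{Bootstrap regularity for integro-differential operators and its application to nonlocal minimal surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 609--639.

\bibitem[CCS20]{CCS} X.~Cabr\'e, E.~Cinti, and J.~Serra, \emph{Stable $s$-minimal cones in $\bR^3$ are flat for $s\sim1$}, J. Reine Angew. Math. \textbf{764} (2020), 157--180.

\bibitem[CC19]{CC} X.~Cabr\'e and M.~Cozzi, \emph{A gradient estimate for nonlocal minimal graphs}, Duke Math. J. \textbf{168} (2019), 775--848.

\bibitem[CRS10]{CRS} L.~Caffarelli, J.-M.~Roquejoffre, and O.~Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem[CV13]{CV} L.~Caffarelli and E.~Valdinoci, \emph{Regularity properties of nonlocal minimal surfaces via limiting arguments}, Adv. Math. \textbf{248} (2013), 843--871.

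\bibitem[Cas24]{Cas} M.~Caselli, \emph{Stable $s$-minimal cones in $\bR^2$ are flat for $s\sim0$}, arXiv:2412.06318.

\bibitem[CDSV23]{CDSV} H.~Chan, S.~Dipierro, J.~Serra, and E.~Valdinoci, \emph{Nonlocal approximation of minimal surfaces: optimal estimates from stability}, arXiv:2308.06328.

\bibitem[DPW18]{DPW} J.~D\'avila, M.~del Pino, and J.~Wei, \emph{Nonlocal $s$-minimal surfaces and Lawson cones}, J. Differential Geom. \textbf{109} (2018), 111--175.

\bibitem[DSTV26]{DSTV} S.~Dipierro, J.~Serra, R.~Tsiamis, and E.~Valdinoci, \emph{Stable $s$-minimal hypersurfaces in dimensions seven and eight}, arXiv:2611.17249.

\bibitem[FFMMM15]{FFMMM} A.~Figalli, N.~Fusco, F.~Maggi, V.~Millot, and M.~Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. \textbf{336} (2015), 441--507.

\bibitem[FV17]{FV} A.~Figalli and E.~Valdinoci, \emph{Regularity and Bernstein-type results for nonlocal minimal surfaces}, J. Reine Angew. Math. \textbf{729} (2017), 263--273.

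\bibitem[JS15]{JS} D.~Jerison and O.~Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. \textbf{25} (2015), 1240--1257.

\bibitem[SV13]{SV} O.~Savin and E.~Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension 2}, Calc. Var. Partial Differential Equations \textbf{48} (2013), 33--39.

\bibitem[Sim68]{Sim} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem[Tho26]{Tho} J.~Thompson, \emph{Stable, $s$-minimal cones in $\bR^3$ are flat}, arXiv:2612.44703.

\bibitem[Tsi26]{Tsi} R.~Tsiamis, \emph{Stable $s$-minimal cones in $\bR^3$ are flat for $s$ close to zero}, arXiv:2608.21340.

\end{thebibliography}

\end{document}
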